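\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\JH}{\mathcal{J}(\HH)}
\newcommand{\NH}{\mathcal{N}_q[\HH,\delta]}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\bO}{\boldsymbol{0}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bB}{\boldsymbol{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Length Bounds for Error-Correcting Index Codes}
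\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal length of a linear error-correcting index code obeys three
bounds due to Dau, Skachek and Chee: the $\alpha$-bound, the
$\kappa$-bound and the Singleton bound. A short, self-contained proof of
these bounds and of their equality statements is given. Everything is
deduced from one lemma, which describes the spaces spanned by the columns
of the encoding matrix after $2\delta$ of them are deleted. The min-rank
theorem for error-free index codes, on which the original proof depends,
is not assumed. It is obtained as the case $\delta=0$.

The pentagon example, which shows that the bounds can be strict, is also
treated. The computer search originally used for its lower bound is
replaced by a short count.
\end{abstract}

\section{Introduction}

\subsection{Background}

In the index coding problem of Birk and Kol~\cite{BK}, a sender
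broadcasts to several receivers, each of which holds some of the messages
and wants another one. An instance is described by a hypergraph $\HH$.
For a noiseless channel, the shortest linear code has length equal to the
min-rank $\kappa$ of $\HH$. This \emph{min-rank theorem} is due to
Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK}, and was extended to
hypergraphs in~\cite{DSCsec}.

Dau, Skachek and Chee~\cite{DSC} allowed up to $\delta$ errors at each
receiver. Write $\NH$ for the optimal length of a linear code in this
setting, $\alpha$ for the generalized independence number of $\HH$, and
$N_q[k,d]$ for the least length of a classical linear code of dimension
$k$ and distance $d$. Their main result is
\begin{equation}\label{eq:main}
\begin{gathered}
N_q[\alpha,2\delta+1]\le \NH\le N_q[\kappa,2\delta+1],\\
\NH\ge\kappa+2\delta .
\end{gathered}
\end{equation}
They also showed that the last bound is attained when
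$q\ge\kappa+2\delta-1$, and that the first is attained when a certain
$n\times\alpha$ matrix exists.

The proof in~\cite{DSC} uses two descriptions of a code. One is a weight
criterion on combinations of rows of the encoding matrix (Lemma~III.8).
The other is the min-rank theorem (Lemma~III.5), which is quoted from
earlier work. The Singleton bound passes from the first to the second by
way of Corollary~III.10. The upper bound is proved by describing a
two-stage decoder, and the equality case of the first bound by a further
construction and weight computation. The extensions to coded side
information~\cite{BC} and to erroneous side information~\cite{KN} also
establish a weight criterion and a min-rank theorem separately.

\subsection{Our contribution}

We prove all of these statements, for every instance, field and $\delta$,
from a single description of a code in terms of its columns. Each
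receiver determines an affine subspace of $\fq^n$, and we call a linear
subspace \emph{sufficient} if it meets all of them.
Lemma~\ref{lem:main} says that a matrix corrects $\delta$ errors exactly
when its columns still span a sufficient subspace after any $2\delta$
deletions. The three bounds then correspond to three properties of
sufficient subspaces:
\begin{itemize}
\item each of them projects onto $\fq^\alpha$ (the $\alpha$-bound);
\item one of them has dimension $\kappa$ (the $\kappa$-bound);
\item none has smaller dimension (the Singleton bound).
\end{itemize}
The last two properties are just the definition of $\kappa$. Thus the
min-rank theorem, the two-stage decoder and the second construction all
drop out of the argument.

The bounds belong to~\cite{DSC}, whose proof is already elementary. What
we offer is a shorter route to them, and its ingredients have precedents.
Our lemma joins the confusability argument of~\cite{DSC} to the duality
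step of~\cite{BBJK}. For $\delta=0$, its formulation by affine subspaces
appears in Byrne and Calderini~\cite{BC}. For general $\delta$, Thomas
and Rajan~\cite[Lemma~1]{TR} derived an equivalent span condition on an
augmented matrix from the weight criterion. They used it to relate index
codes to matroids, rather than to obtain~\eqref{eq:main}. Trading
$\delta$ errors for $2\delta$ erasures, and puncturing to obtain a
Singleton bound, are classical ideas~\cite{MS}; the latter is also used
in~\cite{DSC}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ic}
contains the model and the lemma. The bounds are proved in
Sections~\ref{sec:alpha} and~\ref{sec:singleton}.
Section~\ref{sec:pentagon}, which they do not depend on, settles the
pentagon example by hand. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$, and let $\be_j$ be the $j$th unit vector. The
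support and the Hamming weight of $\bz$ are $\supp(\bz)$ and $\wt(\bz)$,
and $\bz_E$ is the restriction of $\bz$ to the coordinates in $E$. The
columns of a matrix with $k$ rows are regarded as vectors in $\fq^k$.
Orthogonality refers to the standard bilinear form, for which
$(U^\perp)^\perp=U$ for every subspace $U$. In the definition of
$N_q[k,d]$ we allow distance at least $d$. This does not change its
value, since a code of larger distance can be punctured.

Fix an integer $\delta\ge0$. A \emph{surviving span} of a matrix $\bL$ is
the span of the columns that remain after at most $2\delta$ columns are
deleted. The entries of $\bz\bL$ are the products of $\bz$ with the
columns, so
\begin{equation}\label{eq:weight}
\wt(\bz\bL)\le2\delta\iff
\bz\perp W\text{ for some surviving span }W.
\end{equation}
In particular, a matrix with $k$ rows generates a code of dimension $k$
and distance at least $2\delta+1$ if and only if all its surviving spans
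equal $\fq^k$.

\section{Index Coding and Error Correction}\label{sec:ic}

\subsection{Index Coding with Side Information}

The sender holds $\bx\in\fq^n$. There are $m\ge1$ receivers. Receiver $i$
knows $\bx_{\X_i}$ and wants $x_{f(i)}$, where $\X_i\subseteq[n]$ and
$f(i)\in[n]\setminus\X_i$. The pairs $(f(i),\X_i)$ are the edges of the
hypergraph $\HH$. Put
\[
A_i=\be_{f(i)}+\spn\{\be_j : j\in\X_i\},
\]
and let $\JH$ be the family of sets $K\subseteq[n]$ such that $f(i)\in K$
and $K\cap\X_i=\varnothing$ for some $i$.

\begin{definition}
The \emph{min-rank} $\kappa=\kappa_q(\HH)$ is the least rank of a list of
$m$ vectors, one from each $A_i$. A subspace of $\fq^n$ is
\emph{sufficient} if it meets every $A_i$.
\end{definition}

Thus $\kappa$ is the least dimension of a sufficient subspace. Since
$\bO\notin A_i$, we have $\kappa\ge1$.

A subspace $W$ misses $A_i$ exactly when
$\be_{f(i)}\notin W+\spn\{\be_j:j\in\X_i\}$. Taking orthogonal
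complements, this means that some $\bz\perp W$ has $\bz_{\X_i}=\bO$ and
$z_{f(i)}\ne0$. Hence
\begin{equation}\label{eq:dual}
W\text{ is sufficient}\iff
\text{no }\bz\perp W\text{ has }\supp(\bz)\in\JH.
\end{equation}

\subsection{Error-Correcting Index Codes}

\begin{definition}
An $n\times N$ matrix $\bL$ over $\fq$ is a linear \emph{$\delta$-error-correcting
index code}, or $(\delta,\HH)$-ECIC, of length $N$ if for each $i$ there
is a function $D_i$ with
\[
D_i(\bx\bL+\bep,\ \bx_{\X_i})=x_{f(i)}
\]
for all $\bx\in\fq^n$ and all $\bep\in\fq^N$ of weight at most $\delta$.
The least possible $N$ is denoted by $\NH$.
\end{definition}

\begin{lemma}\label{lem:main}
A matrix $\bL$ is a $(\delta,\HH)$-ECIC if and only if all its surviving
spans are sufficient.
\end{lemma}

\begin{IEEEproof}
The function $D_i$ fails to exist exactly when two message vectors agree
on $\X_i$, differ at $f(i)$, and can produce the same received word. Two
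codewords can produce the same received word exactly when their distance
is at most $2\delta$. Passing to the difference of the message vectors,
we see that $\bL$ fails to be a $(\delta,\HH)$-ECIC exactly when some
$\bz$ satisfies
\begin{equation}\label{eq:fail}
\supp(\bz)\in\JH\quad\text{and}\quad\wt(\bz\bL)\le2\delta .
\end{equation}
By~\eqref{eq:weight} and~\eqref{eq:dual}, this says that some surviving
span is not sufficient.
\end{IEEEproof}

\section{The $\alpha$-Bound and the $\kappa$-Bound}\label{sec:alpha}

\begin{definition}
A set $H\subseteq[n]$ is a \emph{generalized independent set} if all its
nonempty subsets lie in $\JH$. The largest size of such a set is
$\alpha=\alpha(\HH)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~IV.3, Proposition~IV.6]{DSC}}]\label{thm:ak}
We have
\[
N_q[\alpha,2\delta+1]\le\NH\le N_q[\kappa,2\delta+1].
\]
Equality holds on the left if some $n\times\alpha$ matrix $\bB$ satisfies
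$\bz\bB\ne\bO$ whenever $\supp(\bz)\in\JH$.
\end{theorem}

\begin{IEEEproof}
Let $H$ be a generalized independent set of size $\alpha$.
By~\eqref{eq:dual}, no nonzero vector supported in $H$ is orthogonal to a
sufficient subspace. So every sufficient subspace projects onto $\fq^H$.
If $\bL$ is a $(\delta,\HH)$-ECIC, then by Lemma~\ref{lem:main} the
submatrix formed by the rows in $H$ has all its surviving spans equal to
$\fq^H$. It therefore generates a code of dimension $\alpha$ and distance
at least $2\delta+1$. This is the lower bound.

Next, let $W$ be a sufficient subspace of dimension $\kappa$, and
identify $W$ with $\fq^\kappa$. Take a generator matrix of a shortest
code of dimension $\kappa$ and distance at least $2\delta+1$, and regard
its columns as vectors of $W\subseteq\fq^n$. All surviving spans equal
$W$, so Lemma~\ref{lem:main} gives the upper bound.

Finally, if $\bB$ exists, its column space is sufficient
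by~\eqref{eq:dual}, so $\kappa\le\alpha$. The projection onto $\fq^H$
shows that $\kappa\ge\alpha$. Hence the two bounds coincide.
\end{IEEEproof}

\begin{remark}
Conversely, if $\alpha=\kappa$, a basis of $W$ can serve as the columns
of $\bB$. So the matrix condition of~\cite{DSC} is equivalent to
$\alpha=\kappa$, the condition used in later work such as~\cite{KTR}.
\end{remark}

\section{The Singleton Bound}\label{sec:singleton}

\begin{theorem}[{\cite[Theorem~V.1, Corollary~V.2]{DSC}}]\label{thm:s}
We have $\NH\ge\kappa+2\delta$, with equality if $q\ge\kappa+2\delta-1$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:main}, every surviving span of a $(\delta,\HH)$-ECIC
has dimension at least $\kappa\ge1$. So there are more than $2\delta$
columns, and at least $\kappa$ remain when $2\delta$ are deleted.

If $q+1\ge\kappa+2\delta$, identify a smallest sufficient subspace with
$\fq^\kappa$. Choose as columns $\kappa+2\delta$ of the $q+1$ vectors
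$(1,t,\dots,t^{\kappa-1})$, $t\in\fq$, and $(0,\dots,0,1)$; these are the
columns of a doubly extended Reed--Solomon code. By the Vandermonde
determinant, any $\kappa$ of them span $\fq^\kappa$, so
Lemma~\ref{lem:main} applies.
\end{IEEEproof}

This completes the proof of~\eqref{eq:main} and of both equality
statements. For $\delta=0$, the bounds give
$\kappa\le\mathcal{N}_q[\HH,0]\le N_q[\kappa,1]=\kappa$, which is the
min-rank theorem.

\section{The Pentagon}\label{sec:pentagon}

Let $q=2$, $m=n=5$, $f(i)=i$ and $\X_i=\{i-1,i+1\}$, with indices taken
modulo $5$. Then $\JH$ consists of the sets $\{i\}$, $\{i,i+2\}$ and
$\{i,i+2,i+3\}$. The value $\mathcal{N}_2[\HH,2]=9$ was found by computer
in~\cite[Example~IV.8]{DSC}. The lower bound also follows by shortening
at one column and counting weights as in the Plotkin bound.

\begin{proposition}\label{pro:pent}
For the pentagon, $\mathcal{N}_2[\HH,\delta]\ge3\delta+3$ for every
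$\delta\ge0$. Equality holds for $\delta=2$.
\end{proposition}

\begin{IEEEproof}
Let $\bL$ be a $(\delta,\HH)$-ECIC of length $N$, so that no $\bz$
satisfies~\eqref{eq:fail}. Since $(\be_1+\be_3)\bL\ne\bO$, some column
$\bu$ has a zero entry. If $u_j=u_{j+2}=0$ for some $j$, put $\bz=\be_j$
and $\bz'=\be_{j+2}$. Otherwise the zero set of $\bu$ is $\{j\}$ or
$\{j,j+1\}$ for some $j$, and we put $\bz=\be_j$ and
$\bz'=\be_{j+2}+\be_{j+4}$.

In both cases $\bz$, $\bz'$ and $\bz+\bz'$ are orthogonal to $\bu$ and
have supports in $\JH$. Their three codewords have weight at least
$2\delta+1$ and vanish in the position of $\bu$. In any other position at
most two of them are nonzero. Hence $2(N-1)\ge3(2\delta+1)$, that is,
$N\ge3\delta+3$.

For $\delta=2$ we use the matrix of~\cite{DSC}. Its rows $\bL_i$ and the
required sums are
\[
\begin{array}{c|c|c|c}
i&\bL_i&\bL_i+\bL_{i+2}&\bL_i+\bL_{i+2}+\bL_{i+3}\\\hline
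1&111110000&001111110&010110101\\
2&010110110&001111101&100101110\\
3&110001110&011011101&100101101\\
4&011001011&100111011&110001101\\
5&101010011&111100101&001101011
\end{array}
\]
All fifteen words have weight at least $5$, so no $\bz$
satisfies~\eqref{eq:fail}.
\end{IEEEproof}

Here $\alpha=2$. The case $\delta=0$ of Proposition~\ref{pro:pent} gives
$\kappa\ge3$, and $\be_1+\be_2$, $\be_3+\be_4$, $\be_5$ span a sufficient
subspace, so $\kappa=3$. The words $11111000$ and $00011111$ show that
$N_2[2,5]\le8$. The Griesmer bound
$N_2[k,d]\ge\sum_{j=0}^{k-1}\lceil d/2^j\rceil$~\cite[Ch.~17]{MS} gives
$N_2[3,5]\ge10$. Thus all three inequalities in~\eqref{eq:main} are
strict for $\delta=2$.

\section{Conclusions}\label{sec:concl}

The $\alpha$-bound, the $\kappa$-bound, the Singleton bound and their
equality statements all follow from Lemma~\ref{lem:main} by elementary
linear algebra. The error-free theory is a special case rather than a
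prerequisite, and the strictness example can be checked by hand. The
results of~\cite{DSC} on random codes, syndrome decoding and static codes
are separate from these bounds and have not been revisited here.

\end{document}
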